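# A short proof of the existence of unimodal wavetrains in discrete scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that the lattice $2\dot u_j+\Phi'(u_{j+1})-\Phi'(u_{j-1})=0$ has a three-parameter family of periodic travelling waves with even, unimodal profiles. His proof maximizes a quadratic form under a shape constraint and uses a constrained gradient flow to show that maximizers are waves. We replace the flow by a comparison with one explicit competitor. The complete proof takes about a page. Two supplements extend the theorem to every flux that is an increasing homeomorphism of $\mathbb R$, and prove Herrmann's conjecture that the shape constraint does not change the maximizers, up to translation.

## 1. The theorem and its background

### Setting

Fix $0<k<\pi$. A *wavetrain* is a solution $u_j(t)=v+V(kj-\omega t)$ of the lattice equation in which $V$ is $2\pi$-periodic with mean zero. The equation for $V$ is

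$$
\omega V'(x)=\tfrac12\Big[\Phi'\big(v+V(x+k)\big)-\Phi'\big(v+V(x-k)\big)\Big]. \tag{1}
$$

Herrmann's hypothesis [1, Assumption 2] is equivalent to

$$
\Phi\in C^2(\mathbb R),\qquad 0<m\le \Phi''\le M<\infty. \tag{H}
$$

Given $q\in\mathbb R$, put

$$
v_q=(\Phi')^{-1}(q),\qquad f(s)=\Phi'(v_q+s)-q,\qquad \psi(z)=\int_0^z f^{-1}(r)\,dr .
$$

Then $f$ is an increasing homeomorphism of $\mathbb R$ with $f(0)=0$. The function $\psi$ is nonnegative and strictly convex. It is the normalized dual potential $\Psi_q$ of [1]. Under (H),

$$
|f(s)|\ge m|s|,\qquad \psi(z)\ge \frac{z^2}{2M}. \tag{2}
$$

All functions of $x$ are $2\pi$-periodic. We write $\langle g\rangle$ for the mean of $g$ over a period, and $\langle g,h\rangle=\langle gh\rangle$. Following [1], define

$$
AQ(x)=\frac12\int_{x-k}^{x+k}Q(y)\,dy,\qquad F(Q)=\tfrac12\langle Q,AQ\rangle,\qquad W(Q)=\langle\psi(Q)\rangle .
$$

The operator $A$ is convolution on the circle with a bounded even kernel. It is therefore symmetric and compact on $L^2$, and it preserves evenness, oddness and zero mean.

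Call $Q$ *unimodal* if, outside a null set, it is even and nonincreasing on $[0,\pi]$. Equivalently, for $x,y$ outside a null set,

$$
\cos x\le\cos y\quad\Longrightarrow\quad Q(x)\le Q(y). \tag{3}
$$

For $\gamma>0$ let

$$
N=\{Q\in L^2:\ \langle Q\rangle=0,\ W(Q)\le\gamma\},\qquad K=\{Q\in N:\ Q\text{ is unimodal}\}.
$$

**Theorem 1** (Herrmann). *Assume (H), and let $0<k<\pi$, $q\in\mathbb R$ and $\gamma>0$. Then $F$ attains its maximum on $K$. Every maximizer $Q$ is continuous and satisfies*

$$
W(Q)=\gamma,\qquad Q=f(\lambda AQ+\eta) \tag{4}
$$

*for some $\lambda>0$ and $\eta\in\mathbb R$. The function $V=\psi'(Q)-\eta$ is a nonconstant, unimodal, mean-zero $C^1$ solution of (1), with $\omega=1/\lambda>0$ and $v=v_q+\eta$.*

This contains the main theorem [1, Theorem 8]. To recover the notation used there, let $0<\kappa\le\pi/2$, take $k=\kappa$ or $k=\pi-\kappa$, and set $\sigma=\omega/\kappa$. The second equation in (4) becomes
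$$\sigma\big(\Psi_q'(Q)-\eta\big)=\kappa^{-1}AQ.$$
Theorem 1 also includes the variational characterization and the identity $W(Q)=\gamma$ given by [1, Lemma 7]. Different pairs $(q,\gamma)$ give different waves, because $q=\langle\Phi'(v+V)\rangle$ and $\gamma=W(\Phi'(v+V)-q)$.

### Previous proofs

Finding a maximizer is routine. The difficulty is to show that it solves (4), since the shape constraint forbids most variations.

The only proof of Theorem 1 that I know in the literature is Herrmann's, and recent work on this lattice [2, 3] still refers to it for existence. It overcomes the difficulty as follows.

1. It constructs a gradient flow in $L^2$ with two state-dependent multipliers.
2. It shows that the flow is well posed, conserves $W$, and strictly increases $F$ away from equilibria.
3. It shows that an Euler scheme for the flow preserves unimodality for small time steps.
4. It passes to the limit in that scheme and concludes that a maximizer is an equilibrium.

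Separate arguments give $W(Q)=\gamma$ and $\omega>0$.

Two other methods are used for related problems.

* For Fermi–Pasta–Ulam chains and similar equations there is the *improvement operator* of Herrmann [4] and Herrmann–Matthies [5], which builds on Filip–Venakides [6]. It preserves unimodality, and it increases the objective because the objective is convex. Our $F$ is not convex, since the eigenvalues $\sin(nk)/n$ of $A$ take both signs. Kouskiya, Pego and Acharya [3] point to this sign change as the obstacle to applying [5].
* One can appeal to the Riesz rearrangement inequality, as Chong, Kevrekidis, Biondini and Reichel [7] do for a two-dimensional lattice. Here that would mean importing the rearrangement theorem on the circle [8, 9].

### What is new

The variational problem is Herrmann's. The new part is the passage from a maximizer to a wave.

We build a competitor $P$ from the maximizer $Q$, in the spirit of the improvement operator, but we never try to show that $F(P)\ge F(Q)$. Since $K$ is convex, it is enough to use the derivative of $F$ along the segment from $Q$ to $P$. This is the stationarity test of the Frank–Wolfe method [10], and it needs no convexity of $F$. One inequality then gives $Q=P$. This yields the equation, the continuity of $Q$, the identity $W(Q)=\gamma$ and the sign of $\omega$ at once.

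The proof uses weak compactness in $L^2$, the intermediate value theorem, and the tangent line inequality for $\psi$. It needs no flow, approximation scheme, multiplier rule, fixed point theorem or rearrangement inequality, and it treats all $k\in(0,\pi)$ together.

Section 2 contains the whole proof. Sections 3 and 4 prove two further results, which are not needed for Theorem 1.

## 2. Proof of Theorem 1

**Step 1: a maximizer.** The set $K$ is convex. It is bounded in $L^2$ by (2), and it is closed (pass to an a.e. convergent subsequence and use Fatou's lemma). Hence it is weakly compact. Since $A$ is compact, $F$ is weakly continuous on $K$ and attains its maximum there.

Let $Q$ be any maximizer, and put $b=AQ$. For small $\varepsilon>0$ we have $\varepsilon\cos\in K$ and $F(\varepsilon\cos)=\frac14\varepsilon^2\sin k>0$. Thus $F(Q)>0$, so $b\neq0$.

The function $b$ is absolutely continuous, even, and of mean zero. It is also unimodal. Indeed, for $0<x<\pi$ we have $\cos(x+k)-\cos(x-k)=-2\sin x\sin k<0$, so (3) gives

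$$
2b'(x)=Q(x+k)-Q(x-k)\le0\qquad\text{for a.e. }x\in(0,\pi).
$$

**Step 2: a competitor.** We find $\lambda>0$ and $\eta\in\mathbb R$ such that

$$
P=f(\lambda b+\eta)\qquad\text{satisfies}\qquad \langle P\rangle=0,\quad W(P)=\gamma .
$$

For each $\lambda\ge0$, the function $\eta\mapsto\langle f(\lambda b+\eta)\rangle$ is continuous and strictly increasing, and it takes both signs. Let $\eta_\lambda$ be its zero. Then
$$|\eta_\lambda-\eta_\mu|\le|\lambda-\mu|\max|b|,$$
because neither of $\lambda b+\eta_\lambda$ and $\mu b+\eta_\mu$ can exceed the other everywhere. Hence $w(\lambda)=W\big(f(\lambda b+\eta_\lambda)\big)$ is continuous. We have $w(0)=0$, while (2) and $\langle b\rangle=0$ give

$$
w(\lambda)\ge\frac{m^2}{2M}\big\langle(\lambda b+\eta_\lambda)^2\big\rangle\ge\frac{m^2}{2M}\lambda^2\langle b^2\rangle\longrightarrow\infty\qquad(\lambda\to\infty).
$$

Choose $\lambda>0$ with $w(\lambda)=\gamma$, and take $\eta=\eta_\lambda$. The function $P$ is continuous and unimodal, being a continuous increasing function of $b$. So $P\in K$.

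**Step 3: the competitor equals the maximizer.** For $0<t\le1$ the function $Q+t(P-Q)$ lies in $K$. Therefore

$$
0\ge F\big(Q+t(P-Q)\big)-F(Q)=t\langle b,P-Q\rangle+t^2F(P-Q).
$$

Dividing by $t$ and letting $t\to0$ gives $\langle b,P-Q\rangle\le0$. Since $\psi'(P)=\lambda b+\eta$ and $\langle Q-P\rangle=0$, it follows that

$$
\big\langle\,\psi(Q)-\psi(P)-\psi'(P)(Q-P)\,\big\rangle=\big(W(Q)-\gamma\big)+\lambda\langle b,P-Q\rangle\le0 .
$$

By strict convexity of $\psi$, the integrand on the left is nonnegative and vanishes only where $Q=P$. Hence $Q=P$ a.e. So $Q$ has a continuous representative, and (4) holds.

Finally, $V=\psi'(Q)-\eta=\lambda AQ$ is nonzero, unimodal, $C^1$ and of mean zero. With $v=v_q+\eta$, equation (4) says that $\Phi'(v+V)=q+Q$. Differentiating $\lambda^{-1}V=AQ$ gives (1). $\qquad\blacksquare$

## 3. The bounds on $\Phi''$ are unnecessary

Herrmann remarks that the bounds in (H) might be weakened with more technical effort. In the proof above they enter only through the two uses of (2), and both are easy to replace.

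**Theorem 2.** *Theorem 1 holds whenever $\Phi'$ is an increasing homeomorphism of $\mathbb R$, with $L^1$ in place of $L^2$ in the definition of $N$.*

This covers the potential $\Phi(u)=\frac12u^2+\frac14u^4$ from the introduction of [1]. It also covers the third numerical example in [1, §4], where $\Psi''(0)=0$. Neither satisfies (H). When (H) holds, the two definitions of $N$ agree by (2).

*Proof.* We first replace the compactness argument in Step 1. Since $\psi'(z)\to\pm\infty$ as $z\to\pm\infty$, the numbers $\varepsilon_r=\sup_{|z|\ge r}|z|/\psi(z)$ tend to zero as $r\to\infty$. Every $Q\in N$ satisfies
$$\big\langle|Q|\,\mathbf 1_{\{|Q|\ge r\}}\big\rangle\le\varepsilon_r\gamma .$$
Thus $N$ is bounded in $L^1$ and uniformly integrable. The Dunford–Pettis theorem states that every sequence in such a set has a weakly convergent subsequence in $L^1$. The sets $K$ and $N$ are convex and closed, so they contain their weak limits.

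Suppose that $Q_n\rightharpoonup Q$ in $N$. Then $AQ_n\to AQ$ pointwise. Uniform integrability makes the functions $AQ_n$ equicontinuous, so the convergence is uniform and $F(Q_n)\to F(Q)$. Hence $F$ attains its maximum on $K$, and also on $N$.

Next we show that $w(\lambda)\to\infty$ in Step 2. Since $b\ne0$ has mean zero, there is $\delta>0$ such that $\{b\ge\delta\}$ and $\{b\le-\delta\}$ each occupy at least a fraction $\delta$ of the period. We have $|\lambda b+\eta_\lambda|\ge\lambda\delta$ on the first set if $\eta_\lambda\ge0$, and on the second otherwise. Therefore

$$
w(\lambda)\ge\delta\min\big\{\psi(f(\lambda\delta)),\ \psi(f(-\lambda\delta))\big\}\longrightarrow\infty .
$$

The rest of Section 2 is unchanged. All its pairings are defined because $A$ maps $L^1$ into the continuous functions. $\qquad\blacksquare$

## 4. The shape constraint does not change the maximizers

In the last remark of [1, §3.2], Herrmann conjectures from numerical evidence that every maximizer of $F$ on $N$ is unimodal up to translation. We prove this, with strict monotonicity. I know of no earlier proof.

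**Theorem 3.** *Under the hypothesis of Theorem 2, the maximizers of $F$ on $N$ are exactly the translates of its maximizers on $K$. The latter are strictly decreasing on $[0,\pi]$.*

The inequality of [8, 9] would show that the two maximal values agree. However, the usual statement of its equality case requires a strictly decreasing kernel, and ours is an indicator function. We argue directly by two-point rearrangement, a technique used in [8]. The idea of applying the Euler–Lagrange equation to the rearranged optimizer is familiar from elliptic problems; see, for example, [11].

*Proof.* **(a) Every maximizer on $N$ is continuous and satisfies (4) for some $\lambda>0$ and $\eta$.** The proof is that of Theorems 1 and 2, with $N$ in place of $K$ and the checks of unimodality omitted. As before, the maximum is positive.

**(b) The action of $A$ on odd functions.** For $0<x<\pi$ let

$$
I(x)=\big(\,|x-k|,\ \min\{x+k,\,2\pi-x-k\}\,\big).
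$$

This is a nonempty open subinterval of $(0,\pi)$. The condition $y\in I(x)$ says that $x,y,k$ satisfy the strict triangle inequalities and $x+y+k<2\pi$. Hence $y\in I(x)$ if and only if $x\in I(y)$.

A primitive of an odd periodic function $g$ is even and periodic. Consequently

$$
Ag(x)=\frac12\int_{I(x)}g(y)\,dy\qquad(0<x<\pi). \tag{5}
$$

**(c) The odd part of a maximizer on $N$ either vanishes identically or has no zero in $(0,\pi)$.** Write the maximizer as $R=e+g$, with $e$ even and $g$ odd. Let $g^*$ be the odd function equal to $|g|$ on $[0,\pi]$. It is continuous because $g(0)=g(\pi)=0$. Put $R^*=e+g^*$.

On each pair $\{x,-x\}$, the function $R^*$ takes the same two values as $R$, possibly exchanged. So $R^*\in N$. By (5), $|Ag|\le Ag^*$ on $(0,\pi)$. Since $A$ preserves parity,

$$
F(R^*)-F(R)=F(g^*)-F(g)\ge0 .
$$

Thus $R^*$ is also a maximizer. By (a), $R^*=f(\lambda AR^*+\eta)$ everywhere, for some $\lambda>0$ and $\eta$.

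Suppose that $g(x)=0$ for some $x\in(0,\pi)$. Then $R^*(x)=R^*(-x)$. Since $f$ is injective, $AR^*(x)=AR^*(-x)$, that is, $Ag^*(x)=0$. By (5), $g$ vanishes on $I(x)$. Repeating this at any $y\in I(x)$ shows that $g$ vanishes on $I(y)$, which is a neighbourhood of $x$. The zero set of $g$ is therefore both open and closed in $(0,\pi)$. This proves (c).

**(d) Conclusion.** Let $Q$ maximize $F$ on $N$. All its translates are maximizers, so we may assume that $\langle Q,\sin\rangle=0$ and $\alpha:=\langle Q,\cos\rangle\ge0$. The odd part of $Q(a+\cdot)$ is

$$
g_a(x)=\tfrac12\big(Q(a+x)-Q(a-x)\big),\qquad\text{and}\qquad\langle g_a,\sin\rangle=-\alpha\sin a .
$$

By (c), $g_a$ has constant sign on $(0,\pi)$, where the sign may be zero. Hence

$$
\operatorname{sign}\big(Q(a+x)-Q(a-x)\big)=-\operatorname{sign}(\alpha\sin a)\qquad(a\in\mathbb R,\ 0<x<\pi).
$$

If $\alpha=0$, then $Q$ is constant and hence zero, which contradicts $F(Q)>0$. So $\alpha>0$. Taking $a=0$ shows that $Q$ is even. For $0\le s<t\le\pi$, taking $a=(s+t)/2$ and $x=(t-s)/2$ gives $Q(t)<Q(s)$.

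Thus every maximizer on $N$ is a translate of an element of $K$ that is strictly decreasing on $[0,\pi]$. In particular $\max_KF=\max_NF$, so every maximizer on $K$, and each of its translates, maximizes $F$ on $N$. A maximizer on $K$ takes its largest value at $0$, so it needs no translation and is itself strictly decreasing on $[0,\pi]$. $\qquad\blacksquare$
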